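\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[parfill]{parskip}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\Sch}{\mathcal S}
\newcommand{\CL}{C_L^{as}}
\newcommand{\CT}{C_{\T}^{as}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The sharp antisymmetric Hardy constant]{The sharp constant in the antisymmetric Hardy inequality on the integer lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy inequality, antisymmetric functions, sharp constant, bosonization.}
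\subjclass[2020]{26D10, 39B62, 35A23, 81Q20.}

\begin{abstract}
We show that the sharp Hardy constant for antisymmetric functions on $\Z^d$ and on the torus is $\kappa d^4+\kappa_1^\pm d^2+O(1)$, and that this expansion continues to all orders in $d^{-2}$. The number $\kappa\approx0.1590$ is given by elliptic integrals, and $\kappa_1^\pm$ is explicit and depends on the parity of $d$. We also improve the known explicit constant in every dimension. The lattice constant equals the Euclidean one only for $d=2$, and it is attained exactly when $d\ge3$.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{Hardy inequality} controls the inverse-square potential by the Dirichlet energy. On $\R^d$, $d\ge3$, its best constant is $(d-2)^2/4$. The constant is much larger for wave functions of $d$ fermions on a line. These are the \emph{antisymmetric} functions, which change sign whenever two coordinates are exchanged.

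\begin{Theorem}[Hoffmann-Ostenhof, Laptev \cite{HL}]
For $d\ge2$ and antisymmetric $u\in C_0^\infty(\R^d)$,
\begin{equation}\label{HL}
\frac{(d^2-2)^2}{4}\int_{\R^d}\frac{|u|^2}{|x|^2}\,dx\le\int_{\R^d}|\nabla u|^2\,dx,
\end{equation}
and the constant is best possible.
\end{Theorem}

This paper concerns the lattice analogue. Put $D_ju(n):=u(n)-u(n-e_j)$, and let $\CL(d)$ be the largest constant such that
\begin{equation}\label{lattice}
\CL(d)\sum_{n\in\Z^d\setminus\{0\}}\frac{|u(n)|^2}{|n|^2}\le\sum_{n\in\Z^d}\sum_{j=1}^d|D_ju(n)|^2
\end{equation}
for all finitely supported antisymmetric $u$. Throughout, $d\ge2$ and
\[
\eta:=\frac{1+3(-1)^d}{24},\qquad C_P(d):=\frac{d^3}{12}+\eta d .
\]
Thus $C_P(d)$ is the least value of $|n|^2$ when $n\in\Z^d$ has distinct coordinates.

\begin{Theorem}[Gupta \cite{G}]
With $c_d:=(11d^4-38d^2+12d+12)/(48d)$,
\begin{equation}\label{gupta}
\frac{(d^2-2)^2}{4}\Big(1+\frac{c_d}{C_P(d)}\Big)^{-1}\le\CL(d)\le2d\,C_P(d).
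\end{equation}
\end{Theorem}

The two sides of \eqref{gupta} behave like $d^4/15$ and $d^4/6$. Much more has recently been proved for related problems. Without antisymmetry, the lattice constant is asymptotic to $2d$, by Gupta \cite{G2} and Huang and Ye \cite{HY}, and Lizama \cite{L3} found two further terms. That constant equals the Euclidean one for $3\le d\le8$ and is smaller for $d\ge9$, see \cite{A,Llow}. Lizama found the analogous transition on $\mathbb N^d$ in \cite{Lpos} and the leading asymptotics on $\mathbb N^k\times\Z^{d-k}$ in \cite{Lprod}. For antisymmetric functions, as far as we know, \eqref{gupta} has remained the best result.

Let $K=K(k)$ and $E=E(k)$ be the complete elliptic integrals of the first and second kind, and let $K':=K(\sqrt{1-k^2})$. We fix $k$ to be the unique solution in $(0,1)$ of
\begin{equation}\label{modulus}
(7-8k^2)E=4(1-k^2)K
\end{equation}
(see Lemma \ref{classical}), and we put
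\[
\kappa:=\frac{\pi^2}{64k^2E^2},\qquad v:=\frac{\pi^2}{4EK},\qquad
b_j:=\frac{2\pi^4}{EK^3}\,\frac{j^2}{\sinh^2(j\pi K'/K)} .
\]
Our main result is the following.

\begin{theorem}\label{main}
There are real numbers $\kappa_j^+,\kappa_j^-$ such that, for every $M\ge0$,
\begin{equation}\label{expansion}
\CL(d)=\kappa d^4+\sum_{j=1}^M\kappa_j^\pm d^{4-2j}+O(d^{2-2M})\qquad(d\to\infty),
\end{equation}
where $\pm$ is the sign of $(-1)^d$. The first correction is given by
\[
k^2\kappa_1^\pm=\frac{1\pm3}{24}v+\frac1{24}\Big(1-\frac{(2-k^2)K}{2E}\Big)
+\frac v{2\pi}\int_0^\infty\log\Big(1-\sum_{j\ge1}\frac{j^2b_j}{j^2+t^2}\Big)dt .
\]
\end{theorem}

\begin{remark}
Numerically, $k^2\approx0.5545$, $\kappa\approx0.1590$, $\kappa_1^+\approx0.187$ and $\kappa_1^-\approx-0.255$. These decimals are not used in the proofs. The later coefficients are determined by the recursion \eqref{recursion}.
\end{remark}

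The next theorem holds in every dimension. Let $\T:=\R/2\pi\Z$ and $w(x):=2-2\cos x$. Let $\Sigma_d(t)$ be the sum of the $d$ lowest eigenvalues of the Mathieu operator $-\partial_x^2+t^2w$ on $\T$, and put
\[
\beta_d(t):=\frac{\Sigma_d(t)}{2t},\qquad\beta_d^*:=\inf_{t>0}\beta_d(t).
\]

\begin{theorem}\label{bounds}
For every $d\ge2$,
\begin{equation}\label{twosided}
\sqrt\kappa\,d^2-\tfrac35d-1\le\beta_d^*-1\le\sqrt{\CL(d)}\le\beta_d^*,
\end{equation}
and
\begin{equation}\label{explicit}
\CL(d)\ge\frac{d^2(2d^2-5)}{6+3\sqrt6}.
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{explicit} improves the lower bound in \eqref{gupta} for every $d$. Indeed, that bound is $8/13$ for $d=2$, and it is at most $(d^2-2)^2/8$ for $d\ge3$, since then $c_d\ge C_P(d)$.
\end{remark}

By an \emph{optimizer} we mean a non-zero antisymmetric function for which both sides of \eqref{lattice} are finite and equal.

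\begin{theorem}\label{transition}
We have $\CL(2)=1$, and there is no optimizer for $d=2$. For $d\ge3$ we have $\CL(d)<(d^2-2)^2/4$, and an optimizer exists. It is unique up to a constant factor and can be chosen strictly positive on $\{n_1<\dots<n_d\}$.
\end{theorem}

We do not obtain a closed formula for $\CL(d)$ at a fixed $d\ge3$, and we do not claim that the series in \eqref{expansion} converges.

As in \cite{G}, we work mostly on the torus. Put $W(x):=\sum_jw(x_j)$, and let $\CT(d)$ be the largest constant such that
\begin{equation}\label{torus}
\CT(d)\int_{\T^d}\frac{|\psi|^2}{W}\,dx\le\int_{\T^d}|\nabla\psi|^2\,dx
\end{equation}
for smooth antisymmetric $\psi$, or equivalently for antisymmetric $\psi\in H^1(\T^d)$. This is four times the torus constant of \cite{G}.

\begin{theorem}\label{equal}
For every $d\ge2$ we have $\CT(d)=\CL(d)$.
\end{theorem}

The proofs start from the Pauli principle, in the form
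\begin{equation}\label{pauli}
\int_{\T^d}\big(|\nabla\psi|^2+t^2W|\psi|^2\big)\ge2t\beta_d(t)\int_{\T^d}|\psi|^2
\end{equation}
for antisymmetric $\psi$. Equality holds for the Slater determinant of the first $d$ Mathieu eigenfunctions. Localizing in $\log W$ and averaging over $t$ turns \eqref{pauli} into a Hardy inequality. Lizama \cite{Lprod} used such a passage from an uncertainty inequality to a Hardy inequality on product lattices, where only Mathieu ground states occur. Here $d$ levels are filled, and the leading term is semiclassical. Many fermions in a cosine potential were studied in the physics literature by Wadia \cite{Wa}, and a semiclassical limit for a different fermionic Hardy inequality appears in \cite{FHLS}.

The lower-order terms come from the fluctuations of $W$, which we describe by bosonization \cite{ML,KR}. The integral in $\kappa_1^\pm$ is a correlation energy of the kind given by the random phase approximation, compare \cite{BNPSS,CHN}.

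Section \ref{sec:circle} contains the one-particle estimates. In Sections \ref{sec:torus} and \ref{sec:expansion} we prove Theorems \ref{bounds} and \ref{main} with $\CT$ in place of $\CL$. In Section \ref{sec:lattice} we prove Theorem \ref{equal}, which transfers them to the lattice, and Theorem \ref{transition}. The letters $c,C$ denote positive constants independent of $d$.

\section{Mathieu eigenvalues on the circle}\label{sec:circle}
In this section, integrals without limits are taken over $\T$. For $\ell>0$ define $\mu=\mu(\ell)$, $p$ and $e(\ell)$ by
\[
p:=(\mu-\ell w)_+^{1/2},\qquad\frac1\pi\int p=1,\qquad e(\ell):=\frac1\pi\int\Big(\frac{p^3}3+\ell wp\Big).
\]
By the bathtub principle, $e(\ell)$ is the minimum of $\frac1{2\pi}\iint_{\T\times\R}(\xi^2+\ell w)F$ over functions $0\le F\le1$ with $\frac1{2\pi}\iint F=1$. The minimizer is the indicator of $\{|\xi|<p\}$, and hence $e'(\ell)=\frac1\pi\int wp$.

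\begin{lemma}\label{classical}
Equation \eqref{modulus} has exactly one solution in $(0,1)$. Put $\ell_*:=\kappa k^4$ and $w_*:=k^{-2}$. The function $e(\ell)/(2\sqrt\ell)$ is strictly decreasing on $(0,\ell_*]$ and strictly increasing on $[\ell_*,\infty)$. Its minimum is $\sqrt\kappa\le1/\sqrt6$ and is non-degenerate. At $\ell=\ell_*$,
\begin{equation}\label{critical}
\mu=\frac{4\ell_*}{k^2}=\frac{\pi^2}{16E^2},\qquad e'=w_*,\qquad e=2\ell_*w_*,\qquad e'+2\ell_*e''>0 .
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $e/\sqrt\ell$ has the sign of $2\ell e'-e=\frac1{3\pi}\int(4\ell w-\mu)p$. With $m:=\mu/(4\ell)$, this is a positive multiple of
\[
G(m):=\int_0^{\pi/2}(4\sin^2\theta-m)(m-\sin^2\theta)_+^{1/2}\,d\theta .
\]
The normalization of $p$ shows that $m$ decreases strictly from $\infty$ to $0$ as $\ell$ increases, with $dm/d\ell<0$ where $m>1$.

For $m\le1$, substitute $s=\sin\theta$. Since $\int_0^{\sqrt m}(4s^2-m)(m-s^2)^{1/2}ds=0$ and $(1-s^2)^{-1/2}$ is increasing, $G(m)>0$. For $m>1$, taking the modulus $k=m^{-1/2}$,
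\[
G=\tfrac13m^{3/2}\big(4(1-k^2)K-(7-8k^2)E\big),\qquad G'=\tfrac32m^{1/2}(K-2E).
\]
As $m$ increases, $K-2E$ decreases strictly from $+\infty$ to $-\pi/2$. So $G$ first increases and then decreases to $-\infty$. It therefore has exactly one zero, and $G'<0$ there. This proves the assertions on uniqueness, monotonicity and non-degeneracy.

At the zero, $G=0$ says that $e'=m=k^{-2}$, and the normalization says that $4\sqrt\mu E=\pi$. This gives $\ell=\kappa k^4$, \eqref{critical} and the minimum value. Finally, $F=\mathbf 1_{\{|\xi|<1/2\}}$ gives $e\le\frac1{12}+2\ell$, so $\kappa\le1/6$.
\end{proof}

\begin{lemma}\label{coherent}
If $t\ge1/2$ and $\ell=t^2/d^2$, then $\beta_d(t)\ge d^2e(\ell)/(2\sqrt\ell)-\frac35d$. If $t\le1/2$, then $\beta_d(t)\ge d(d^2-1)/12$.
\end{lemma}

\begin{proof}
The second bound follows from $\Sigma_d(t)\ge C_P(d)$. For the first we use coherent states, as in \cite[Chapter 12]{LL}. Let $g(x)=L^{-1/2}\cos(\pi x/2L)$ on $[-L,L]$ and $g=0$ elsewhere, where $L^2=\frac\pi{2t}(\frac13-\frac2{\pi^2})^{-1/2}$. Then $L<\pi$, and
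\[
\delta:=\|g'\|^2+t^2\|xg\|^2=2t\Big(\frac{\pi^2}{12}-\frac12\Big)^{1/2}<\frac65t .
\]
Let $f_1,\dots,f_d$ be the first $d$ orthonormal eigenfunctions, and put
\[
F(y,\xi):=\sum_j\Big|\int_{-\pi}^\pi g(x)e^{-i\xi x}f_j(x+y)\,dx\Big|^2 .
\]
Bessel's inequality gives $0\le F\le1$. Plancherel's theorem in $\xi\in\R$, together with $w*g^2\le w+\|xg\|^2$, gives
\[
\frac1{2\pi}\iint F=d,\qquad\frac1{2\pi}\iint(\xi^2+t^2w(y))F\le\Sigma_d(t)+d\delta .
\]
After rescaling $\xi$ by $d$, the last integral is at least $d^3e(\ell)$. Now divide by $2t$.
\end{proof}

Near $\ell_*$ we need more precision. Put $\hbar:=1/d$ and $h:=-\hbar^2\partial_x^2+\ell w$. Let $\lambda_0^\ev<\lambda_1^\ev<\cdots$ and $\lambda_1^\od<\lambda_2^\od<\cdots$ be the eigenvalues of $h$ on even and odd functions, with real normalized eigenfunctions $f_n^\ev,f_n^\od$. Define $\Lambda_0(I)$ by $\frac1{2\pi}\int(\Lambda_0-\ell w)^{1/2}=I$, so that $\Lambda_0(1/2)=\mu$.

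By \eqref{critical}, $\mu(\ell_*)>\max\ell_*w$. We can therefore fix $I_0<1/2$ and a compact interval $J$ around $\ell_*$ such that $\Lambda_0(I_0)>\max\ell w$ for $\ell\in J$. There are then no turning points at the energies considered below. The estimates in the next two lemmas are uniform in $\ell\in J$.

\begin{lemma}\label{wkb}
There are formal series $\Lambda=\sum_j\hbar^{2j}\Lambda_j(I)$ and $P(x,I,\hbar)$ in powers of $\hbar^2$, with coefficients smooth in $x$, $I\ge I_0$ and $\ell$, with the following properties. The series $P$ is real, even and periodic in $x$, has mean $I$, and has leading term $(\Lambda_0-\ell w)^{1/2}$. For $I=n\hbar\ge I_0$ and every $M\ge1$,
\begin{equation}\label{eigen}
\lambda_n^\ev,\ \lambda_n^\od=\sum_{j<M}\hbar^{2j}\Lambda_j(I)+O(\hbar^{2M}I^{-2}).
\end{equation}
If also $I\le1$, then, for a suitable choice of signs of the eigenfunctions,
\begin{equation}\label{orbital}
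\frac{f_n^\ev\pm if_n^\od}{\sqrt2}=\frac{P^{-1/2}}{\|P^{-1/2}\|}\exp\Big(\pm\frac i\hbar\int_0^xP\Big)+O(\hbar^M)\quad\text{in }L^2,
\end{equation}
when $P$ is truncated at a sufficiently high order. The functions $\Lambda_0-I^2-2\ell$ and $\Lambda_j$, $j\ge1$, are $O(I^{-2})$ together with all their derivatives, and
\begin{equation}\label{Lambda1}
\Lambda_1=\frac{\Lambda_0'}{64\pi}\int(\ell w')^2(\Lambda_0-\ell w)^{-5/2}.
\end{equation}
\end{lemma}

\begin{proof}
For a positive function $P$, the functions $P^{-1/2}\exp(\pm\frac i\hbar\int_0^xP)$ solve $(h+V_P)f=\lambda f$, where
\[
V_P:=\lambda-\ell w-P^2+\hbar^2P^{1/2}(P^{-1/2})'' .
\]
The equation $V_P=0$ has a formal solution $\sum\hbar^{2j}P_j(x,\lambda)$ with $P_0=(\lambda-\ell w)^{1/2}$ and $P_1=\frac12P_0^{-1/2}(P_0^{-1/2})''$. By induction, for $j\ge1$ the function $P_j$ is even, periodic and $O(\lambda^{-j-1/2})$, and each $\lambda$-derivative gains a factor $\lambda^{-1}$. Truncation after $M$ terms leaves $V_P=O(\hbar^{2M}\lambda^{-M})$.

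Solve $\frac1{2\pi}\int P=I$ for $\lambda$. Since $\lambda$ is comparable to $I^2$, this defines $\Lambda$ with the stated decay. Formula \eqref{Lambda1} follows from $\int P_1=-\frac1{32}\int(\ell w')^2P_0^{-5}$.

When $I=n\hbar$, the phase increases from $0$ to $n\pi$ on $[0,\pi]$. The real and imaginary parts of the solution are then even and odd periodic eigenfunctions of $h+V_P$, with $n$ and $n-1$ zeros in $(0,\pi)$. By Sturm's oscillation theorem, both have index $n$ in our labelling. The min--max principle gives \eqref{eigen}.

The same argument applies slightly below $I_0$. Hence the other eigenvalues of the same parity lie at distance at least $c\hbar$, and the two functions are close to multiples of $f_n^\ev$ and $f_n^\od$. Their norms agree up to $O(\hbar^\infty)$, by integration by parts. This proves \eqref{orbital}.
\end{proof}

Let $\nu_n$ be $1$, $\frac12$ or $0$ according as $n<d/2$, $n=d/2$ or $n>d/2$, and put
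\[
T(\ell):=\lambda_0^\ev+\sum_{n\ge1}\nu_n(\lambda_n^\ev+\lambda_n^\od).
\]
By \eqref{eigen}, $\Sigma_d(d\sqrt\ell)=d^2T(\ell)+O(\hbar^\infty)$ on $J$.

\begin{lemma}\label{sum}
There is an asymptotic expansion $T\sim\sum_{j\ge0}\hbar^{2j-1}e_j(\ell)$, with smooth coefficients which depend only on the parity of $d$. It can be differentiated once at $\ell_*$. Moreover $e_0=e$ and
\begin{equation}\label{e1}
e_1(\ell_*)=\eta v+\frac1{24}\Big(1-\frac{(2-k^2)K}{2E}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We first recall why the regularized trace of $h$ vanishes. In the Fourier basis, $h$ is tridiagonal with diagonal $\hbar^2n^2+2\ell$ and off-diagonal entries $-\ell$. For fixed $\hbar$, the sum of its lowest $2N+1$ eigenvalues is at most $\sum_{|n|\le N}(\hbar^2n^2+2\ell)$. To bound it from below, decouple $|n|\le N$ from $|n|>N$ using $2\ell|ab|\le N^{-1/2}\ell^2|a|^2+N^{1/2}|b|^2$. For large $N$ the second block lies above the first, so the upper bound is exact up to $2\ell^2N^{-1/2}$.

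Let $N\to\infty$, use \eqref{eigen}, and put $F(I):=\Lambda-I^2-2\ell$. We obtain
\[
T\sim\hbar^2C_P(d)+2\ell d-2\sum_n(1-\nu_n)F(n\hbar).
\]
The sum is a midpoint sum for odd $d$ and a trapezoidal sum for even $d$. In both cases the Euler--Maclaurin formula contains only odd powers of $\hbar$, and begins with
\[
2\sum_n(1-\nu_n)F(n\hbar)\sim\frac2\hbar\int_{1/2}^\infty F\,dI-\eta\hbar F'(1/2)+\cdots .
\]
This proves the expansion, and Weyl's law identifies $e_0$ with $e$. By \eqref{Lambda1} and an integration by parts,
\[
e_1=\eta\Lambda_0'(1/2)-\frac1{48\pi}\int\frac{(\ell w')^2}{p^3}=\eta\Lambda_0'(1/2)+\frac1{24\pi}\int\frac{\ell w''}p .
\]
At $\ell_*$ we have $\int p=\pi$, $\int p^{-1}=4K/\sqrt\mu$ and $\Lambda_0'(1/2)=4\pi/\int p^{-1}=v$. Since $\ell w''=2\ell-\mu+p^2$, we get \eqref{e1}.

Finally, $T$ is concave in $\ell$, being a positive combination of sums of lowest eigenvalues. So $T'(\ell_*)$ lies between the two difference quotients with step $\hbar^M$. As $M$ is arbitrary, the expansion can be differentiated.
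\end{proof}

\section{Antisymmetric Hardy inequality on the torus}\label{sec:torus}
Integrals are now over $\T^d$. We will use
\begin{equation}\label{gradW}
|\nabla W|^2=\sum_jw(x_j)(4-w(x_j))\le4W-W^2/d .
\end{equation}

\begin{lemma}\label{average}
Let $a>0$, and let $s$ be a random variable with density $s^ae^{-s}/\Gamma(a+1)$ on $(0,\infty)$. For smooth antisymmetric $\psi$,
\[
\int|\nabla\psi|^2\ge\int\big(2a\,\mathbb E\,\beta_d(s/W)-a(a+2)\big)\frac{|\psi|^2}W .
\]
\end{lemma}

\begin{proof}
Let $\chi(s):=\Gamma(a)^{-1/2}s^{a/2}e^{-s/2}$. With respect to $ds/s$, the integrals of $\chi^2$, $(s\chi')^2$ and $s^2\chi^2$ are $1$, $a/4$ and $a(a+1)$. The function $\psi_t:=\chi(tW)\psi$ is antisymmetric, and it is Lipschitz because $\psi(0)=0$. On integrating over $t$ the cross term vanishes, so by \eqref{gradW}
\[
\int_0^\infty\!\!\int|\nabla\psi_t|^2\,\frac{dt}t=\int|\nabla\psi|^2+\frac a4\int\frac{|\nabla W|^2}{W^2}|\psi|^2\le\int|\nabla\psi|^2+a\int\frac{|\psi|^2}W .
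\]
Apply \eqref{pauli} to $\psi_t$ and integrate against $dt/t$. The potential term contributes $a(a+1)\int|\psi|^2/W$. The right side contributes $2a\int\mathbb E\,\beta_d(s/W)|\psi|^2/W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds} for $\CT$]
The first inequality in \eqref{twosided} follows from Lemmas \ref{classical} and \ref{coherent}, since $d(d^2-1)/12\ge d^2/\sqrt6-\frac35d$. The second is trivial if $\beta_d^*\le1$, and otherwise it is Lemma \ref{average} with $a=\beta_d^*-1$. For the third, let $\psi$ be the normalized Slater determinant giving equality in \eqref{pauli}. By Cauchy--Schwarz and the arithmetic--geometric mean inequality,
\begin{equation}\label{upper}
\CT(d)\le\int|\nabla\psi|^2\int W|\psi|^2\le\beta_d(t)^2 .
\end{equation}

To prove \eqref{explicit} we expand a square, as in \cite{G}, but with a different vector field. Let $\Theta:=\prod_{i<j}|\sin((x_i-x_j)/2)|$. Where $\Theta>0$, it is locally a multiple of the determinant of the functions $e^{i(j-(d+1)/2)x}$, $1\le j\le d$. Hence $-\Delta\Theta=\frac{d(d^2-1)}{12}\Theta$ there. The identity $(\sin x-\sin y)\cot\frac{x-y}2=\cos x+\cos y$ gives
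\[
\Delta W+2\nabla\log\Theta\cdot\nabla W=d(2d-W).
\]
So for $\Psi:=\Theta W^{-\alpha}$ with $\alpha>0$, \eqref{gradW} yields
\[
\frac{-\Delta\Psi}\Psi\ge\frac{2\alpha d^2-4\alpha(\alpha+1)}W+\Big[\frac{d(d^2-1)}{12}-\alpha d+\frac{\alpha(\alpha+1)}d\Big].
\]
The bracket vanishes for $2\alpha=d^2-1-\sqrt D$, where $D:=(d^2-1)(\frac23d^2-1)$. The coefficient of $1/W$ is then
\[
d^2\Big(\sqrt D-\tfrac23(d^2-1)\Big)=\frac{d^2(d^2-1)(2d^2-5)}{9\sqrt D+6(d^2-1)}\ge\frac{d^2(2d^2-5)}{6+3\sqrt6}.
\]
Expanding $\int|\nabla\psi-\psi\nabla\log\Psi|^2\ge0$ proves \eqref{explicit} for $\psi$ supported in $\{\Theta>0\}$. A smooth antisymmetric function vanishes on $\{\Theta=0\}$, so it is an $H^1$ limit of such functions. Fatou's lemma completes the proof.
\end{proof}

The next lemma shows that $W$ is close to $w_*d$ for nearly optimal functions. Put $Y:=W-w_*d$.

\begin{lemma}\label{stability}
For large $d$ and antisymmetric $\psi\in H^1(\T^d)$,
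\[
\int|\nabla\psi|^2\ge\int\big(\kappa d^4-Cd^2+cd^2Y^2\big)\frac{|\psi|^2}W .
\]
\end{lemma}

\begin{proof}
By density we may take $\psi$ smooth. Put $m(y):=\min(1,|\log y|)$, $a:=\sqrt\kappa\,d^2$ and $t_*:=\sqrt{\ell_*}\,d=a/(w_*d)$. Use Lemma \ref{sum} when $t^2/d^2\in J$, and Lemma \ref{coherent} otherwise. Together with Lemma \ref{classical}, they give
\[
\beta_d(t)\ge a-C+cd^2m(t/t_*)^2\qquad(t>0).
\]
Now $m(W/(w_*d))\le m(s/(Wt_*))+m(s/a)$. Moreover
\[
\mathbb E\,m(s/a)^2\le C\,\mathbb E(s/a-1)^2\le Cd^{-2},
\]
and $m(W/(w_*d))\ge c|Y|/d$ because $W\le4d$. Hence $\mathbb E\,\beta_d(s/W)\ge a-C+cY^2$, and Lemma \ref{average} applies.
\end{proof}

\begin{lemma}\label{existence}
We have $\CT(2)\le1$. For $d\ge3$ we have $\CT(d)<(d^2-2)^2/4$, and equality holds in \eqref{torus} for some non-zero antisymmetric $\psi\in H^1(\T^d)$.
\end{lemma}

\begin{proof}
Put $A:=(d^2-2)^2/4$. Since $W\le|x|^2$ on $(-\pi,\pi)^d$, rescaling test functions for \eqref{HL} gives $\CT(d)\le A$. A determinant of exponentials in the first inequality of \eqref{upper} gives $\CT(d)\le2dC_P(d)$. This is less than $A$ when $d\ge3$: the inequality reduces to $d^4-10d^2+12>0$ for odd $d$, and to $d^4-16d^2+12>0$ for even $d$.

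Existence follows by the argument of Brezis and Marcus \cite{BM}. The function $W^{-1}-|x|^{-2}$ is bounded near $0$. So \eqref{HL} and a radial partition of unity give
\[
\int|\nabla\phi|^2\ge A\int\frac{|\phi|^2}W-C_d\int|\phi|^2
\]
for antisymmetric $\phi\in H^1$, with some finite $C_d$. Let $\mathfrak q\ge0$ be the difference of the two sides of \eqref{torus}. Take $\psi_j$ with $\int|\psi_j|^2/W=1$ and $\mathfrak q(\psi_j)\to0$. Along a subsequence, $\psi_j\to\psi$ weakly in $H^1$ and strongly in $L^2$. Then
\[
o(1)=\mathfrak q(\psi)+\mathfrak q(\psi_j-\psi)\ge\mathfrak q(\psi)+(A-\CT(d))\int\frac{|\psi_j-\psi|^2}W+o(1).
\]
Thus $\mathfrak q(\psi)=0$ and $\int|\psi|^2/W=1$.
\end{proof}

\section{Asymptotic expansion of the sharp constant}\label{sec:expansion}
In this section $\ell=\ell_*$, the parity of $d$ is fixed, and $d$ is large. Put
\[
H:=\hbar(-\Delta+\ell d^2W)-d^2e(\ell),\qquad\gamma(d):=d^{-2}\big(\CT(d)-\kappa d^4\big).
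\]
Since $\kappa=\ell w_*^2$ and $e(\ell)=2\ell w_*$, we have the exact identities
\begin{gather}
-\Delta-\frac{\kappa d^4}W=dH-\ell d^2\frac{Y^2}W,\label{id1}\\
L:=d^{-2}\big((-\Delta)\circ W-\kappa d^4\big)=w_*H-\ell Y^2+\hbar HY.\label{id2}
\end{gather}
We will expand $L$ in powers of $\hbar$, on a Hilbert space that does not depend on $d$.

A \emph{mode} is a pair $\alpha=(\sigma,r)$ with $\sigma=\pm$ and $r\in\Z+d/2$. Let $\nu(\alpha)$ be $1$, $\frac12$ or $0$ according as $r<0$, $r=0$ or $r>0$. Consider the sets $S$ of modes which differ from $\{r<0\}$ in finitely many elements and satisfy $\sum_\alpha(\mathbf 1_S(\alpha)-\nu(\alpha))=0$. Let $\mathcal F$ be the Hilbert space with these sets as an orthonormal basis. With the usual fermionic creation and annihilation operators, put
\[
Q(\tau):=\sum_{\alpha,\alpha'}\tau(\alpha,\alpha')\big(a_\alpha^*a_{\alpha'}-\nu(\alpha)\delta_{\alpha\alpha'}\big)
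\]
for a matrix $\tau$. We also put
\[
\N:=1+\sum_\alpha r(a_\alpha^*a_\alpha-\nu(\alpha)),\qquad
q:=\sum_{\alpha:\,\sigma=+}(a_\alpha^*a_\alpha-\nu(\alpha)).
\]
The eigenvalue of $\N$ on $S$ is $1+\sum|r|$, summed over the occupied modes with $r>0$ and the empty modes with $r<0$. So $\N$ has compact resolvent. Let $\Sch:=\bigcap_mD(\N^m)$.

To the mode $(\sigma,n-d/2)$, $n\ge1$, we attach the orbital $(f_n^\ev+i\sigma f_n^\od)/\sqrt2$. To $(+,-d/2)$ we attach $f_0^\ev$. Slater determinants identify the antisymmetric subspace of $L^2(\T^d)$ with the closed span of those $S$ which contain all the remaining modes. Let $\Pi$ be the projection onto this span. It commutes with $\N$, and $\N\ge d/2$ on its kernel. Hence $\|\N^m(1-\Pi)\Phi\|=O(\hbar^\infty)$ for $\Phi\in\Sch$.

Regard $z:=(h-\mu)/\hbar$ and $w$ as matrices in these orbitals, extended by zero to the remaining modes. By the Feynman--Hellmann formula, on the range of $\Pi$,
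\begin{equation}\label{second}
H=Q(z)+\hbar^{-1}T(\ell)-d^2e(\ell),\qquad Y=Q(w)+T'(\ell)-w_*d .
\end{equation}
We use these formulas and \eqref{id2} to extend $H$, $Y$ and $L$ to $\mathcal F$. The extensions commute with $\Pi$.

Finally, let $\varphi(x):=\frac v2\int_0^xp^{-1}$. This is a diffeomorphism of $\T$, and $w=4\operatorname{sn}^2(K\varphi/\pi,k)$. The Fourier series of $\operatorname{sn}^2$ \cite[22.11.13]{DLMF} gives
\begin{equation}\label{fourier}
w=\sum_{j\in\Z}y_je^{ij\varphi},\qquad y_j=y_{-j}=-\frac{2\pi^2j}{k^2K^2\sinh(j\pi K'/K)}\quad(j\ge1).
\end{equation}

\begin{lemma}\label{operators}
We have $H\ge c\N-C$ on the range of $\Pi$. There are continuous operators $L_j:\Sch\to\Sch$, independent of $d$ and commuting with $q$, such that for all $M,m$ there is $m'$ with
\begin{equation}\label{opexp}
\Big\|\N^m\Big(L-\sum_{j<M}\hbar^jL_j\Big)\Phi\Big\|\le C_{M,m}\hbar^M\|\N^{m'}\Phi\| .
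\end{equation}
The operators $H$ and $Y$ have expansions of the same kind, with leading terms
\[
H_0=v(\N-1)+e_1(\ell),\qquad Y_0=Q(\delta_{\sigma\sigma'}y_{r-r'}),
\]
and $L_0=w_*H_0-\ell Y_0^2$. There are two unitary maps which commute with $\N$ and reverse the sign of $q$. The first fixes every $L_j$, and the second sends $L_j$ to $(-1)^jL_j$.
\end{lemma}

\begin{proof}
Let $z_r$ denote either eigenvalue of $z$ with index $n=r+d/2$. Use \eqref{eigen} for $n\hbar\ge I_0$, and $0\le\lambda_n\le\mu-c$ for $n\hbar<I_0$. We get
\begin{equation}\label{spacing}
c|r|\le\sgn(r)z_r\le Cr^2\quad(r\ne0),\qquad|z_0|\le C .
\end{equation}
In the orbitals $f_n^\ev,f_n^\od$, both $Q(z)$ and $\N-1$ are diagonal, with one-particle energies $z_r$ and $r$. So \eqref{spacing}, \eqref{second} and Lemma \ref{sum} give $H\ge c\N-C$.

\emph{Tame matrices.} For two modes put $R:=1+|r|+|r'|$. Put $\rho:=1+\min(|r|,|r'|)$ if $rr'>0$, and $\rho:=1$ otherwise. Call a matrix $\tau$ \emph{tame} if for every $m$ there is $m'$ such that $|\tau(\alpha,\alpha')|\le C_m\rho^{m'}R^{-m}$, uniformly in $d$.

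The operator $a_\alpha^*a_{\alpha'}-\nu(\alpha)\delta_{\alpha\alpha'}$ has norm at most one. It annihilates $S$ unless $\rho\le\N(S)$, and it multiplies $\N$ by at most $R$. Since $\sum_{\alpha,\alpha'}R^{-3}<\infty$, every tame $\tau$ satisfies $\|\N^mQ(\tau)\Phi\|\le C_m\|\N^{m'}\Phi\|$ for suitable $m'$.

The matrix $z$ vanishes unless $r=r'$, so it is tame by \eqref{spacing}. For $w$ it suffices to estimate $\langle f',wf\rangle$ for eigenfunctions $f,f'$ of $h$. If $R\le C\rho^2$, the bound $|w|\le4$ is enough. Otherwise \eqref{spacing} gives $|z_r-z_{r'}|\ge cR$, and one of the two eigenvalues of $h$, say that of $f$, is at most $C\rho^2$. The $m$-fold commutator of $z$ with $w$ is a polynomial of degree at most $m$ in $\hbar\partial_x$, with uniformly bounded coefficients. Applied to $f$, it has norm at most $C_m\rho^m$. Therefore $|\langle f',wf\rangle|\le C_m\rho^mR^{-m}$, and $w$ is tame.

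\emph{Expansion.} Suppose first that $R\le\hbar^{-1/2}$. Insert \eqref{eigen} and \eqref{orbital}, with $I=\frac12+\hbar r$ and $I'=\frac12+\hbar r'$. Entries with $\sigma\ne\sigma'$ are $O(\hbar^\infty)$. For $z$ this follows from \eqref{eigen}, and for $w$ from integration by parts, since the phase has derivative of size $1/\hbar$.

For $\sigma=\sigma'$, Taylor's formula expands $\tau=z$ and $\tau=w$ as $\sum_{j<M}\hbar^j\tau_j$, with error at most $\hbar^M$ times a power of $R$. For $z$, the coefficients are diagonal and polynomial in $r$, and the first is $vr$. For $w$, they have the form
\[
\int_\T e^{i\sigma(r'-r)\varphi(x)}\pi_j(x;r,r')\,dx ,
\]
where $\pi_j$ is a polynomial in $r,r'$ with smooth periodic coefficients. Here we used that $\int_0^xP-Ix$ is periodic, and that $\varphi$ is the leading term of $\partial_I\int_0^xP$ at $I=\frac12$. Also $\pi_0=w\varphi'/2\pi$, so the first coefficient is $y_{r-r'}$. These formulas define $\tau_j$ for all modes. Since $|r-r'|\ge R/2$ when $R\ge4\rho$, integration by parts shows that every $\tau_j$ is tame.

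Now fix $M,m$, and take $\delta>0$ small. Where $R\le\hbar^{-\delta}$, the expansion with $M+1$ terms has error $O(\hbar^MR^{-m})$. Where $R>\hbar^{-\delta}$, the tameness of $\tau$ and of the $\tau_j$ gains any power of $\hbar$. Hence $\hbar^{-M}(\tau-\sum_{j<M}\hbar^j\tau_j)$ is tame. With \eqref{second} and Lemma \ref{sum}, this gives the expansions of $H$ and $Y$. Taking products gives \eqref{opexp}.

\emph{Symmetries.} Since $P$ is even in $x$, the coefficients $\tau_j$ are real, symmetric and independent of $\sigma$. The first unitary map is the exchange $\sigma\mapsto-\sigma$.

The substitution $(r,r',\hbar)\mapsto(-r,-r',-\hbar)$ preserves $I$, $I'$, $\Lambda$ and $P$, and conjugates the exponentials in \eqref{orbital}. So it fixes the formal series of $w$ and changes the sign of that of $z$. The second unitary map is the particle--hole transformation $a_{\sigma,r}\mapsto a_{\sigma,-r}^*$. It sends $Q(\tau)$ to $-Q(\tilde\tau)$, where $\tilde\tau(r,r')=\tau(-r',-r)$. By Lemma \ref{sum}, the scalar terms in \eqref{second} are even in $\hbar$ for $H$ and odd for $Y$. Thus the formal series $H(\hbar)$ and $Y(\hbar)$ are sent to $H(-\hbar)$ and $-Y(-\hbar)$. By \eqref{id2}, $L(\hbar)$ is sent to $L(-\hbar)$.
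\end{proof}

We next diagonalize $L_0$. Put $q_0:=0$ for odd $d$ and $q_0:=\frac12$ for even $d$, so that $q$ takes the values $q_0+\Z$. We use the boson--fermion correspondence \cite{ML}, \cite[Lecture 5]{KR} in the following form. The operators
\[
B_{\sigma,j}^*:=j^{-1/2}\sum_ra_{\sigma,r+j}^*a_{\sigma,r}\qquad(j\ge1)
\]
and their adjoints satisfy the canonical commutation relations. Each eigenspace of $q$ is their bosonic Fock space, and on it
\[
\N-1=q^2-q_0^2+\sum_{\sigma,j}jB_{\sigma,j}^*B_{\sigma,j}.
\]

\begin{lemma}\label{limit}
The form of $L_0$ is closed and bounded below on $D(\N^{1/2})$, and the associated operator has compact resolvent. Its lowest eigenvalue $\gamma_0$ is the number $\kappa_1^\pm$ of Theorem \ref{main}. This eigenvalue occurs only in the sectors $q=\pm q_0$, and it is simple in each. If $\Phi\in D(L_0)$ and $(L_0-\gamma_0)\Phi\in\Sch$, then $\Phi\in\Sch$.
\end{lemma}

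\begin{proof}
By \eqref{fourier}, $b_j=8\ell y_j^2/(w_*v)$. The term $y_0$ does not contribute to $Y_0$, since the total charge is zero. Hence
\[
\frac{L_0}{w_*}=e_1(\ell)+v(q^2-q_0^2)+v\Big[\sum_{\sigma,j}jB_{\sigma,j}^*B_{\sigma,j}-\frac18(B+B^*)^2\Big],
\]
where $B:=\sum_{\sigma,j}\sqrt{jb_j}\,B_{\sigma,j}$.

Differentiating $\int p=\pi$ gives $\mu'=y_0$. Differentiating $e'=\frac1\pi\int wp$ then gives $e''=-\frac4v\sum_{j\ge1}y_j^2$. So by \eqref{critical},
\[
b:=\sum_{j\ge1}b_j=-2\ell e''/e'<1 .
\]
By Cauchy--Schwarz,
\[
\tfrac18(B+B^*)^2\le\tfrac12B^*B+\tfrac14[B,B^*]\le b\sum_{\sigma,j}jB_{\sigma,j}^*B_{\sigma,j}+C .
\]
Thus $c\N-C\le L_0\le C\N$, which proves the first assertion.

Keep only the terms $j\le n$ in $B$. For these modes, the bracket describes coupled harmonic oscillators with squared frequency matrix
\[
\Omega^2=\Omega_0^2-\tfrac12uu^{T},\qquad\Omega_0=\operatorname{diag}(j),\qquad u_{\sigma,j}=j\sqrt{b_j}.
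\]
Since $\Omega^2\ge(1-b)\Omega_0^2$, the ground state is simple and the gap is at least $\sqrt{1-b}$. The ground state energy is
\begin{align*}
\tfrac12\operatorname{tr}(\Omega-\Omega_0)&=\frac1{2\pi}\int_0^\infty\log\frac{\det(\Omega^2+t^2)}{\det(\Omega_0^2+t^2)}\,dt\\
&=\frac1{2\pi}\int_0^\infty\log\Big(1-\sum_{j\le n}\frac{j^2b_j}{j^2+t^2}\Big)dt .
\end{align*}
As $n\to\infty$, the forms converge in norm on $D(\N^{1/2})$, so the eigenvalues converge. With \eqref{e1}, this proves the assertions on $\gamma_0$.

For the last assertion, let $f:=\min(\N,N_0)^m$. The operator $B_{\sigma,j}$ lowers $\N$ by $j$, and $\|B_{\sigma,j}\N^{-1/2}\|\le1$. The ratio of the values of $f$ at $N$ and $N\pm j$ differs from $1$ by at most $C_mj^{m+2}/N$. Since $y_j$ decays exponentially, $f^{\pm1}Y_0f^{\mp1}-Y_0$ is bounded uniformly in $N_0$. Testing $(L_0-\gamma_0)\Phi=F$ against $f^2\Phi$, and using $L_0\ge c\N-C$, gives
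\[
\|\N^{1/2}f\Phi\|\le C_m(\|f\Phi\|+\|fF\|).
\]
Let $N_0\to\infty$, and increase $m$ in steps of $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\CT$]
\emph{Formal solutions.} Let $\Phi_0$ be a ground state of $L_0$ in one of the sectors $q=\pm q_0$. In that sector we solve successively
\begin{equation}\label{recursion}
(L_0-\gamma_0)\Phi_j=\sum_{i=1}^j(\gamma_i-L_i)\Phi_{j-i},\qquad j\ge1 .
\end{equation}
The number $\gamma_j$ is determined by orthogonality of the right side to $\Phi_0$, and $\Phi_j\in\Sch$ by Lemma \ref{limit}. As $\gamma_0$ is simple in the sector, the series $\sum\gamma_j\hbar^j$ is the unique formal eigenvalue there which begins with $\gamma_0$. The two symmetries in Lemma \ref{operators} show that it is the same in both sectors and that $\gamma_j=0$ for odd $j$.

By linearity, \eqref{recursion} is solvable with these $\gamma_j$ for every ground state $\Phi_0$ of $L_0$. For $\chi:=\Pi\sum_{j<M}\hbar^j\Phi_j$, \eqref{opexp} gives
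\begin{equation}\label{quasi}
\Big\|\Big(L-\sum_{j<M}\gamma_j\hbar^j\Big)\chi\Big\|=O(\hbar^M).
\end{equation}
Every vector in $\Pi\Sch$ is a smooth function on $\T^d$, because it lies in the domain of all powers of $H$.

\emph{Upper bound.} Apply \eqref{torus} to $W\chi$. Since $\hbar W\chi=w_*\chi+\hbar Y\chi\to w_*\Phi_0$, we obtain
\begin{equation}\label{limsup}
\gamma(d)\le\frac{\langle W\chi,L\chi\rangle}{\langle W\chi,\chi\rangle}\longrightarrow\gamma_0 .
\end{equation}

\emph{Compactness.} Let $\psi_d$ be the function from Lemma \ref{existence}, normalized in $L^2$. Lemma \ref{stability} and \eqref{limsup} show that $\gamma(d)$ is bounded and that
\[
\int Y^2\,\frac dW|\psi_d|^2\le C\int\frac dW|\psi_d|^2 .
\]
Considering separately $W\ge w_*d/2$ and $W<w_*d/2$, we see that
\[
\frac dW\le C+\frac{CY^2}{d^2}\,\frac dW .
\]
So both of the above integrals are bounded. By \eqref{id1},
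\[
\langle\psi_d,H\psi_d\rangle=\int(\gamma(d)+\ell Y^2)\frac dW|\psi_d|^2\le C .
\]
Lemma \ref{operators} now bounds $\langle\psi_d,\N\psi_d\rangle$. Hence every sequence of dimensions has a subsequence along which $\gamma(d)\to\gamma\le\gamma_0$ and $\psi_d\to\psi$ strongly in $\mathcal F$. Here $\psi\in D(\N^{1/2})$ and $\|\psi\|=1$.

Test the Euler--Lagrange equation $-\Delta\psi_d=\CT(d)\psi_d/W$ against $W\Pi\Phi$, where $\Phi\in\Sch$. This gives
\begin{equation}\label{tested}
\langle L\Pi\Phi,\psi_d\rangle=\gamma(d)\langle\Pi\Phi,\psi_d\rangle .
\end{equation}
In the limit, $\langle L_0\Phi,\psi\rangle=\gamma\langle\Phi,\psi\rangle$. Since $\Sch$ is a form core, $\psi$ is an eigenvector of $L_0$. Therefore $\gamma=\gamma_0$, and $\psi$ is a ground state.

\emph{Conclusion.} Construct $\chi$ from $\Phi_0=\psi$. Then $\langle\chi,\psi_d\rangle\to1$ along the subsequence, and \eqref{quasi} and \eqref{tested} give
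\[
\gamma(d)=\sum_{j<M}\gamma_j\hbar^j+O(\hbar^M)
\]
along it. Every sequence of dimensions has such a subsequence, so the estimate holds for all large $d$ of the given parity. The $\gamma_j$ are real because $\gamma(d)$ is. This proves \eqref{expansion} with $\kappa_{j+1}^\pm=\gamma_{2j}$.
\end{proof}

\section{Antisymmetric Hardy inequality on the integer lattice}\label{sec:lattice}
Let $\widehat u(x):=(2\pi)^{-d/2}\sum_nu(n)e^{-in\cdot x}$. The Fourier transform preserves antisymmetry, and the right side of \eqref{lattice} equals $\int W|\widehat u|^2$. The inequality $\CL\ge\CT$ below is from \cite{G}. The corresponding equality for $\mathbb N^d$ is in \cite{Lpos}.

\begin{proof}[Proof of Theorem \ref{equal}]
Given a finitely supported antisymmetric $u$, let $\psi$ be the Fourier transform of $u(n)/|n|^2$, and put $S:=\sum|u|^2/|n|^2$. Then $S=\int|\nabla\psi|^2=\langle\widehat u,\psi\rangle$, so
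\[
S^2\le\int W|\widehat u|^2\int\frac{|\psi|^2}W\le\frac S{\CT(d)}\int W|\widehat u|^2 .
\]
Hence $\CL(d)\ge\CT(d)$.

Conversely, \eqref{lattice} extends by continuity to antisymmetric $u\in\ell^2(\Z^d)$. Given a smooth antisymmetric $\psi$, take $\widehat u=\psi/(W+\varepsilon)$ and put $S_\varepsilon:=\int|\psi|^2/(W+\varepsilon)$. Then $S_\varepsilon=\langle\widehat u,\psi\rangle$ and $\int W|\widehat u|^2\le S_\varepsilon$, so
\[
S_\varepsilon^2\le\sum_{n\ne0}\frac{|u|^2}{|n|^2}\int|\nabla\psi|^2\le\frac{S_\varepsilon}{\CL(d)}\int|\nabla\psi|^2 .
\]
Letting $\varepsilon\to0$ gives $\CT(d)\ge\CL(d)$.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{bounds}. In dimension two we use the reciprocal edge weights of Alpay \cite{A}. Our weights are a rational approximation to the ratios of $(n_1-n_2)(|n|^2+1)^{-1/2}$. Shifted radial powers of this kind were used in \cite{Llow}.

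\begin{lemma}\label{two}
For $d=2$, inequality \eqref{lattice} holds with a weight strictly larger than $|n|^{-2}$, at every $n$ with $n_1\ne n_2$, in place of $\CL(2)|n|^{-2}$.
\end{lemma}

\begin{proof}
It suffices to work in $\{n_1>n_2\}$, with $u=0$ on the diagonal. For a neighbour $n'$ of $n$, put
\[
\rho(n,n'):=\frac{n_1'-n_2'}{n_1-n_2}\cdot\frac{3|n|^2+|n'|^2+4}{|n|^2+3|n'|^2+4}.
\]
If $n'$ is off the diagonal, then $\rho(n,n')\rho(n',n)=1$, and hence
\[
|u(n)-u(n')|^2\ge(1-\rho(n,n'))|u(n)|^2+(1-\rho(n',n))|u(n')|^2 .
\]
If $n'$ is on the diagonal, then $\rho(n,n')=0$ and the edge contributes $|u(n)|^2$. Summing over edges gives the inequality with the weight $V(n):=4-\sum_{n'}\rho(n,n')$.

Put $s:=|n|^2$, $P:=4s+7$ and $z:=36n_1n_2$. For $n'=n\pm e_j$, the second factor in $\rho$ equals $\frac13+\frac{8(s+1)}{3(P\pm6n_j)}$. Adding the four terms gives
\[
V=\frac83\Big(1-(s+1)\frac{4P^3-72Ps-12P^2-12z}D\Big),
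\]
where $D:=(P^2-36n_1^2)(P^2-36n_2^2)=P^4-36P^2s+z^2>0$. Therefore
\begin{align*}
3sD\Big(V-\frac1s\Big)={}&1536s^3+6048s^2+1764s-7203\\
&+(8s-3)z^2+96s(s+1)z .
\end{align*}
If $s=1$, then $z=0$ and the right side is $2145$. If $s\ge2$, the last line is at least
\[
-\frac{2304s^2(s+1)^2}{8s-3}\ge-576s^2(s+1).
\]
The right side is then at least $960s^3+5472s^2+1764s-7203>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transition}]
The statements about the constants follow from Theorem \ref{equal} and Lemmas \ref{existence} and \ref{two}.

Let $u$ be antisymmetric, with both sums in \eqref{lattice} finite. Multiply it by a smooth radial cutoff at scale $R$. The differences of the cutoff contribute at most a constant times $\sum_{|n|\ge R/2}|u|^2/|n|^2$, which tends to zero. Hence \eqref{lattice} and Lemma \ref{two} extend to such $u$. In particular there is no optimizer for $d=2$.

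Let $d\ge3$. Take $\psi$ from Lemma \ref{existence}, with Fourier coefficients $a(n)$, and put $u(n):=|n|^2a(n)$. By the Euler--Lagrange equation, the $u(n)$ are the Fourier coefficients of $\CL(d)\psi/W$. This function is integrable, because $|\psi|^2/W$ and $1/W$ are. Parseval's identity for $D_ju$ gives
\[
\sum_{n,j}|D_ju|^2=\CL(d)^2\int\frac{|\psi|^2}W=\CL(d)\int|\nabla\psi|^2=\CL(d)\sum_{n\ne0}\frac{|u|^2}{|n|^2}.
\]
So $u$ is an optimizer.

Both sides of \eqref{lattice} are $d!$ times the corresponding sums for the connected graph $\{n_1<\dots<n_d\}$ with zero boundary values. The optimizers together with $0$ form a vector space, which is closed under complex conjugation. If $u$ is a real optimizer, then so is the function equal to $|u|$ on this graph. By the Euler--Lagrange equation, a zero of $|u|$ would spread to all its neighbours, so there is none. A change of sign along an edge would make the energy of $|u|$ strictly smaller, so $u$ has constant sign. Finally, some non-trivial combination of any two real optimizers vanishes at a given point of the graph, and hence everywhere. This proves uniqueness.
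\end{proof}

\end{document}
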